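\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\epreuve}{\hspace{\fill}$\bigtriangleup$}

\begin{document}

\title{{\bf A short proof of the central limit theorem for sampled sums of dependent random variables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorems of Guillotin-Plantard \&
Prieur (2007) for weighted sums of a weakly dependent sequence and for its sums
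along a transient random walk. One differentiation gives an exact formula for
the difference between the characteristic function of the sum and the Gaussian
one. Elementary covariance bounds then show that this difference tends to zero.
The dependence condition used is weaker than the original one.
\end{abstract}

\section{Introduction}
Consider centered, square integrable real random variables
$(\xi_k)_{k\in\bbZ}$ and, for each $n$, real weights $a_{n,k}$, $|k|\le k_n$,
not all zero. Set
\begin{equation}\label{array}
\Sigma_n=\sum_{|k|\le k_n}a_{n,k}\,\xi_k\,,\qquad \sigma_n^2=\Var\Sigma_n\,.
\end{equation}
Guillotin-Plantard \& Prieur (2007) showed that $\Sigma_n/\sigma_n$ is
asymptotically normal under a $\theta_2$-dependence condition, without
stationarity and without moments of order greater than two. From this they
deduced their main result, a central limit theorem for a stationary sequence
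summed along almost every path of a transient random walk. We reprove both
statements in full (Theorems \ref{tharray} and \ref{thwalk}).

The difficulty lies in the first statement. The original proof adapts the
method of Utev (1990), which Peligrad \& Utev (1997) had applied to mixing
sequences. It truncates the array, cuts each sum in two at a block of small
weight, and solves the resulting recursive inequality over all scales. Two
other methods are available for nonstationary arrays. One is Lindeberg's, in the
dependent form due to Rio (1997). Neumann \& Paparoditis (2008) and Neumann
(2013) carried it out with second moments only, the latter without
stationarity. It requires auxiliary Gaussian variables and Taylor expansions,
whose remainders must be controlled and from which the covariances must be
recovered. The other is martingale approximation. With it, Merlev\`ede,
Peligrad \& Utev (2019, Theorem 3.1 and Proposition 3.2) obtain a general
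functional theorem under projective conditions, from a maximal inequality and
the limit theorem for martingale arrays.

The proof below needs no blocks, no Taylor remainder, no auxiliary variables and
no previous central limit theorem. We split the sum at a \emph{real} time $s$
into its past $P_s$ and its future $F_s$, and differentiate
\begin{equation}\label{phi}
\Phi(s)=e^{-\bbE(F_s^2)/2}\;\bbE\big(e^{\ii P_s}(1+\ii F_s)\big).
\end{equation}
This function goes from the Gaussian characteristic function to that of the
sum. Its derivative has just two terms, and the hypotheses bound each of them
directly.

The ingredients of (\ref{phi}) have antecedents. The Gaussian factor is
Lindeberg's replacement of the future by a normal variable. The factor
$1+\ii F_s$ is a first order corrector, as in Gordin (1969) and in the perturbed
test function method (Kushner, 1984). Integral Taylor formulas in which each
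variable is multiplied by the sum of the later ones were used for moment
inequalities by Rio (2000) and Dedecker \& Doukhan (2003), and the same products
govern the central limit theorem of Dedecker \& Rio (2000). Our contribution is
to combine these devices into the exact identity (\ref{identity}), of which we
know no earlier occurrence.

Section \ref{def} fixes the notation, and Section \ref{clt} states the theorem
for arrays. Section \ref{walk} treats the random walk. Sections \ref{example}
and \ref{estim} give an example and a statistical consequence. The theorem for
arrays is proved in the Appendix. The only limit theorems we use are L\'evy's
continuity theorem and Birkhoff's ergodic theorem.

\section{Definitions}\label{def}
Write $\cM_p=\sigma(\xi_j,\ j\le p)$. Lipschitz constants on $\bbR^l$ refer to
the distance $\sum_j|x_j-y_j|$. The following coefficients are those of Dedecker
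{\it et al.} (2007).

\begin{defn}\label{coeff}
For integers $q,r\ge1$, let $\theta_{q,2}(r)$ be the supremum of
$$\frac1l\,\big\|\bbE\big(h(\xi_{j_1},\dots,\xi_{j_l})\,|\,\cM_p\big)
-\bbE\, h(\xi_{j_1},\dots,\xi_{j_l})\big\|_2$$
over $1\le l\le q$, $p\in\bbZ$, $p+r\le j_1<\dots<j_l$ and all $1$-Lipschitz
$h:\bbR^l\to\bbR$. Let $\theta_2(r)=\sup_q\theta_{q,2}(r)$.
\end{defn}

We abbreviate
$$\gamma_0=\sup_k\|\xi_k\|_2\,,\qquad \gamma_r=\theta_{1,2}(r)\quad(r\ge1)\,,
\qquad \Gamma=\sum_{r\ge0}\gamma_r\,.$$
Since the $\xi_k$ are centered, $\|\bbE(\xi_{k+r}|\cM_k)\|_2\le\gamma_r$. By the
Cauchy-Schwarz inequality, every complex, square integrable, $\cM_k$-measurable
$U$ therefore satisfies
\begin{equation}\label{cs}
|\bbE(U\xi_{k+r})|\le\|U\|_2\,\gamma_r\,,\qquad r\ge0\,.
\end{equation}
For complex variables, $\Cov(U,V)$ means $\bbE(UV)-\bbE U\,\bbE V$. Its modulus
is at most $\|U\|_2\|V\|_2$, and also at most $2\|U\|_\infty\|V\|_1$.

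\section{Central limit theorem for linear triangular arrays}\label{clt}
We shall use the following conditions.
\begin{itemize}
\item[$(A_1)$] $\liminf_n\ \sigma_n^2\big/\sum_k a_{n,k}^2>0$ and
$\sigma_n^{-1}\max_k|a_{n,k}|\to0$.
\item[$(A_2)$] The variables $\xi_k^2$, $k\in\bbZ$, are uniformly integrable.
\item[$(A_3')$] $\sum_{r\ge1}\theta_{1,2}(r)<\infty$ and
$\theta_{2,2}(r)\to0$ as $r\to\infty$.
\end{itemize}

\begin{theo}\label{tharray}
Suppose that $(A_2)$ and $(A_3')$ hold.
\begin{itemize}
\item[(a)] Let $Y_n=\sum_k c_{n,k}\,\xi_k$ be finite sums with real weights such
that $\limsup_n\sum_k c_{n,k}^2<\infty$ and $\max_k|c_{n,k}|\to0$. Then
$$\bbE\, e^{\ii Y_n}-e^{-\Var(Y_n)/2}\xrightarrow[n\to\infty]{}0\,.$$
\item[(b)] Under $(A_1)$, $\Sigma_n/\sigma_n$ converges in distribution to
$\cN(0,1)$.
\end{itemize}
\end{theo}

\noindent{\bf Remark:}\\
Theorem 3.1 of Guillotin-Plantard \& Prieur (2007) is assertion (b) under
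$(A_1)$, $(A_2)$ and
\begin{itemize}
\item[$(A_3)$] $\theta_2\le g$, where $x^{3/2}g(x)$ is non-increasing and
$\sum_{j\ge0}2^{3j/2}g(2^{j\varepsilon})<\infty$ for some
$\varepsilon\in(0,1)$.
\end{itemize}
This gives $\theta_{1,2}(r)\le\theta_{2,2}(r)\le\theta_2(r)\le g(1)\,r^{-3/2}$.
Hence $(A_3)$ implies $(A_3')$, and Theorem \ref{tharray} contains their result.
Condition $(A_3')$ is simply what the proof uses, and we do not claim that it is
optimal; compare Merlev\`ede, Peligrad \& Utev (2019).

\section{Central limit theorem for sums along a transient random walk}\label{walk}
\subsection{The main result}
Let $(S_n)_{n\ge0}$ be a transient random walk on $\bbZ$, defined on
$(\Omega,\mathcal A,\bbP)$, with $S_0=0$ and independent, identically
distributed steps. No moment is assumed. Its Green function is
$G(0,x)=\sum_{k\ge0}\bbP(S_k=x)$. By the strong Markov property, the number of
visits to $0$ is geometric, and $G(0,x)\le G(0,0)<\infty$.

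Let $T$ be an invertible, bimeasurable, measure preserving map of a probability
space $(E,\mathcal E,\mu)$. For a centered $f\in\mathbb L^2(\mu)$, put
$$\rho(x)=\bbE_\mu(f\cdot f\circ T^x)=\rho(-x)\,,\qquad
\sigma^2(f)=2\sum_{x\in\bbZ}G(0,x)\rho(x)-\rho(0)\,.$$

\begin{theo}\label{thwalk}
Suppose that $(f\circ T^x)_{x\in\bbZ}$ satisfies $(A_3')$. Then the series
defining $\sigma^2(f)$ converges absolutely, $\sigma^2(f)\ge0$, and for
$\bbP$-almost every $\omega$,
$$\frac1{\sqrt n}\sum_{k=0}^n f\circ T^{S_k(\omega)}
\xrightarrow[n\to\infty]{}\cN(0,\sigma^2(f))
\quad\textrm{in distribution under }\mu\,.$$
\end{theo}

\noindent{\bf Remark:}\\
This contains Theorem 4.1 of Guillotin-Plantard \& Prieur (2007), which assumes
$(A_3)$ and $0<\sigma^2(f)<\infty$. Here $\cN(0,0)$ is the point mass at $0$.
The exceptional set of paths is that of Proposition \ref{local} below, so it
depends neither on $T$ nor on $f$.

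\subsection{Computation of the variance}
Introduce the local times and the self-intersection counts
$$N_n(x)=\#\{0\le k\le n:\ S_k=x\}\,,\qquad
\alpha(n,x)=\sum_{y\in\bbZ}N_n(y)N_n(y+x)\,.$$
Thus $\alpha(n,x)$ is the number of pairs $(k,l)\in\{0,\dots,n\}^2$ with
$S_l-S_k=x$. The next proposition is known: see Guillotin-Plantard \& Schneider
(2003), and Cohen \& Conze (2014, Section 2.2.4), who also argue from the
ergodic theorem. We include a proof for completeness.

\begin{pr}\label{local}
Almost surely, $\max_xN_n(x)=o(\sqrt n)$ and, for every $x\in\bbZ$,
\begin{equation}\label{alpha}
\frac{\alpha(n,x)}n\xrightarrow[n\to\infty]{}G(0,x)+G(0,-x)-{\bf 1}_{\{x=0\}}\,.
\end{equation}
\end{pr}

\noindent{\bf Proof of Proposition \ref{local}:}\\
For $0\le m\le\infty$, let $V_k^m(x)$ be the number of integers $j$ with
$0\le j\le m$ and $S_{k+j}-S_k=x$. It is a fixed function of the steps after
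time $k$, so $(V_k^m(x))_{k\ge0}$ is stationary and ergodic. The number
$\beta(n,x)$ of pairs $0\le k\le l\le n$ with $S_l-S_k=x$ satisfies, for
$m\le n$,
$$\sum_{k=0}^{n-m}V_k^m(x)\le\beta(n,x)\le\sum_{k=0}^{n}V_k^\infty(x)\,.$$
As $\bbE V_0^m(x)\uparrow\bbE V_0^\infty(x)=G(0,x)$, Birkhoff's theorem gives
$\beta(n,x)/n\to G(0,x)$ almost surely. This proves (\ref{alpha}), because
$\alpha(n,x)=\beta(n,x)+\beta(n,-x)-(n+1){\bf 1}_{\{x=0\}}$.

The geometric variable $V_0^\infty(0)$ is square integrable. The averages of
$V_k^\infty(0)^2$ thus have a finite limit, and so $V_k^\infty(0)^2/k\to0$
almost surely. Counting the visits to each site from the first one, we get
$\max_xN_n(x)\le\max_{k\le n}V_k^\infty(0)=o(\sqrt n)$. \epreuve

\medskip

Fix a path for which Proposition \ref{local} holds, and let $f$ be as in Theorem
\ref{thwalk}. With $\xi_x=f\circ T^x$, the normalized sum is
$Z_n=n^{-1/2}\sum_xN_n(x)\,\xi_x$. By (\ref{cs}),
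$|\rho(x)|\le\gamma_0\gamma_{|x|}$ is summable. Since $G$ is bounded, the series
defining $\sigma^2(f)$ converges absolutely. By the Cauchy-Schwarz inequality,
$0\le\alpha(n,x)\le\alpha(n,0)=O(n)$. Dominated convergence and (\ref{alpha})
now give
\begin{equation}\label{variance}
\bbE_\mu(Z_n^2)=\sum_{x\in\bbZ}\frac{\alpha(n,x)}n\,\rho(x)
\xrightarrow[n\to\infty]{}\sigma^2(f)\,.
\end{equation}
In particular $\sigma^2(f)\ge0$.

\subsection{Proof of Theorem \ref{thwalk}}
Keep the same path and let $t\in\bbR$. The $\xi_x$ are identically distributed,
so $(A_2)$ holds. By Proposition \ref{local}, the weights
$c_{n,x}=tN_n(x)/\sqrt n$ satisfy $\sum_xc_{n,x}^2=t^2\alpha(n,0)/n=O(1)$ and
$\max_x|c_{n,x}|\to0$. Theorem \ref{tharray}(a) and (\ref{variance}) yield
$\bbE_\mu\, e^{\ii tZ_n}\to e^{-t^2\sigma^2(f)/2}$, and L\'evy's theorem
concludes. \epreuve

\section{Example}\label{example}
The models of Guillotin-Plantard \& Prieur (2007, Section 5) which satisfy
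$(A_3)$ are all covered. The following one shows that $(A_3')$ is strictly
weaker. Let $\xi_k=\sum_{j\ge0}(j+1)^{-b}\eta_{k-j}$, where $3/2<b<2$ and the
$\eta_j$ are independent, identically distributed, centered and of variance one.

Replace the $\eta_j$, $j\le p$, by independent copies. The resulting sequence
$(\xi_k^*)$ has the law of $(\xi_k)$ and is independent of $\cM_p$. Moreover
$\|\xi_k-\xi_k^*\|_2^2\le2\sum_{j>r}j^{-2b}$ for $k\ge p+r$. Hence
$\theta_2(r)=O(r^{1/2-b})$, and $(A_3')$ holds.

On the other hand, $U=\xi_0+\xi_{-1}+\dots+\xi_{1-r}$ satisfies
$\|U\|_2\le\sqrt r\sum_{j\ge1}j^{-b}$ and $\bbE(U\xi_r)\ge r(2r)^{-b}$. By
(\ref{cs}), $\theta_{1,2}(r)$ is at least a positive multiple of $r^{1/2-b}$, so
$(A_3)$ fails.

\section{Application to the estimation of a mean by random sampling}\label{estim}
Theorem \ref{thwalk} also gives back Corollary 6.1 of Guillotin-Plantard \&
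Prieur (2007).

\begin{cor}\label{mean}
Let $(\zeta_x)_{x\in\bbZ}$ be strictly stationary and square integrable, with
mean $m$ and covariance function $\rho$. Suppose that $(\zeta_x-m)$ satisfies
$(A_3')$, and set $\hat m_n=n^{-1}\sum_{k=1}^n\zeta_{S_k(\omega)}$. For
$\bbP$-almost every $\omega$, $\sqrt n(\hat m_n-m)$ converges in distribution to
the centered normal law of variance
$\rho(0)+2\sum_{k\ge1}\bbE_{\bbP}\,\rho(S_k)$.
\end{cor}

\noindent{\bf Proof of Corollary \ref{mean}:}\\
Apply Theorem \ref{thwalk} to the shift on $\bbR^{\bbZ}$ and $f=\zeta_0-m$. The
term $k=0$ is negligible, and
$\sum_xG(0,x)\rho(x)=\sum_{k\ge0}\bbE_{\bbP}\,\rho(S_k)$ by Fubini's theorem.
\epreuve

\section{Appendix}
\noindent{\bf Proof of Theorem \ref{tharray}:}\\
Assertion (b) follows from (a), applied with $c_{n,k}=t\,a_{n,k}/\sigma_n$ for
each $t\in\bbR$, and from L\'evy's theorem. We prove (a). By $(A_2)$ and
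$(A_3')$, $\Gamma$ is finite. Put $\delta_n=\max_k|c_{n,k}|$ and write $c_k$ for
$c_{n,k}$. For $k\in\bbZ$ and $s\in[k,k+1)$, define
$$D_s=c_k\xi_k\,,\qquad P_s=\sum_{l<k}c_l\xi_l+(s-k)\,c_k\xi_k\,,\qquad
F_s=Y_n-P_s\,.$$
Note that $P_s$ is $\cM_k$-measurable.

\medskip
\noindent{\bf Step 1: an identity.}
The paths $P_s$ and $F_s$ are continuous, with derivatives $D_s$ and $-D_s$ off
the integers. There,
$$\frac{d}{ds}\Big(e^{\ii P_s}(1+\ii F_s)\Big)=-e^{\ii P_s}D_sF_s\,,\qquad
\frac{d}{ds}\Big(-\frac{F_s^2}2\Big)=D_sF_s\,.$$
Both derivatives are dominated by the integrable variable
$(\sum_k|c_k\xi_k|)^2$, so we may differentiate under the expectations in
(\ref{phi}). The function $\Phi$ is continuous and piecewise $C^1$, with
$$\Phi'(s)=e^{-\bbE(F_s^2)/2}\Big\{\bbE(D_sF_s)\,
\bbE\big(e^{\ii P_s}(1+\ii F_s)\big)-\bbE\big(e^{\ii P_s}D_sF_s\big)\Big\}\,.$$
For $s$ near $-\infty$, $P_s=0$ and $F_s=Y_n$ is centered, so
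$\Phi(s)=e^{-\Var(Y_n)/2}$. For $s$ near $+\infty$, $F_s=0$, so
$\Phi(s)=\bbE\, e^{\ii Y_n}$. Therefore
\begin{multline}\label{identity}
\bbE\, e^{\ii Y_n}-e^{-\Var(Y_n)/2}\\
=\int_{\bbR}e^{-\bbE(F_s^2)/2}\Big\{\ii\,\bbE(D_sF_s)\,
\bbE\big(e^{\ii P_s}F_s\big)-\Cov\big(e^{\ii P_s},D_sF_s\big)\Big\}\,ds\,.
\end{multline}

\medskip
\noindent{\bf Step 2: a covariance estimate.} We claim that
$$\varepsilon_n:=\sup\Big\{\big|\Cov(e^{\ii P_s},\xi_k\xi_j)\big|\ :\
k\in\bbZ,\ j\ge k,\ s\in[k,k+1)\Big\}\xrightarrow[n\to\infty]{}0\,.$$
We use the standard device of moving the past back by a fixed lag. Fix $M>0$
and an integer $m\ge1$. Let $\tau(x)=\max(-M,\min(x,M))$ and
$u(M)=\sup_k\|\xi_k-\tau(\xi_k)\|_2$. With $H=\tau(\xi_k)\tau(\xi_j)$ and
$Q=\sum_{l\le k-m}c_l\xi_l$,
$$\Cov(e^{\ii P_s},\xi_k\xi_j)=\Cov(e^{\ii P_s},\xi_k\xi_j-H)
+\Cov(e^{\ii P_s}-e^{\ii Q},H)+\Cov(e^{\ii Q},H)\,.$$
In the first term, $\|\xi_k\xi_j-H\|_1\le2\gamma_0u(M)$ by the Cauchy-Schwarz
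inequality. In the second, $|H|\le M^2$ and
$\|e^{\ii P_s}-e^{\ii Q}\|_2\le\|P_s-Q\|_2\le m\gamma_0\delta_n$. The third has
modulus at most $\|\bbE(H|\cM_{k-m})-\bbE H\|_2\le2M\theta_{2,2}(m)$. Indeed,
$H$ is an $M$-Lipschitz function of $(\xi_k,\xi_j)$ if $j>k$, and a
$2M$-Lipschitz function of $\xi_k$ if $j=k$. Thus
$$\varepsilon_n\le4\gamma_0u(M)+M^2m\gamma_0\delta_n+2M\theta_{2,2}(m)\,.$$
Let $n\to\infty$, then $m\to\infty$, then $M\to\infty$. Since $u(M)\to0$ by
$(A_2)$, the claim follows.

\medskip
\noindent{\bf Step 3: summation.} For $s\in[k,k+1)$, $F_s$ is a linear
combination of the $\xi_{k+r}$, $r\ge0$, with coefficients of modulus at most
$|c_{k+r}|$. Apply (\ref{cs}) with $U=e^{\ii P_s}$, with $U=\xi_k$, and with
$U=(e^{\ii P_s}-\bbE\, e^{\ii P_s})\,\xi_k$. Together with the definition of
$\varepsilon_n$, this gives
\begin{align*}
\big|\bbE(e^{\ii P_s}F_s)\big|&\le\delta_n\Gamma\,,\\
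\big|\bbE(D_sF_s)\big|&\le\sum_{r\ge0}|c_kc_{k+r}|\,\gamma_0\gamma_r\,,\\
\big|\Cov(e^{\ii P_s},D_sF_s)\big|&\le
\sum_{r\ge0}|c_kc_{k+r}|\,\min(\varepsilon_n,2\gamma_0\gamma_r)\,.
\end{align*}
Insert these bounds in (\ref{identity}), where the exponential factor is at most
$1$, and use $\sum_k|c_kc_{k+r}|\le\sum_kc_k^2$:
$$\Big|\bbE\, e^{\ii Y_n}-e^{-\Var(Y_n)/2}\Big|\le
\Big(\delta_n\gamma_0\Gamma^2
+\sum_{r\ge0}\min(\varepsilon_n,2\gamma_0\gamma_r)\Big)\sum_kc_{n,k}^2\,.$$
The last factor stays bounded, $\delta_n\to0$, and the series in $r$ tends to
$0$ by Step 2 and dominated convergence. \epreuve

\end{document}
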